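\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Lev}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Green functions with hypersurface poles]
{Continuity of pluricomplex Green functions with hypersurface poles on Lipschitz B-regular and smooth pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U35, 32U05, 32T27}
\keywords{Pluricomplex Green function, complex hypersurface, B-regular domain, Lipschitz boundary, Levi form, plurisubharmonic envelope}

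\begin{abstract}
Let $f$ be holomorphic near the closure of a domain $\Omega\Subset\C^n$, and let $A$ be its divisor.
We prove that the Green function $G_{A,\Omega}$ is continuous, and that $G_{A,\Omega}-\log|f|$ is the locally uniform limit of its canonical bounded envelopes, if $\Omega$ is B-regular with Lipschitz boundary, or pseudoconvex with $C^3$ boundary, or convexifiable.
No condition is placed on the divisor.
B-regularity alone is not enough: on a suitable B-regular domain, the Green function of a hyperplane is discontinuous on a set of positive measure.
On strongly pseudoconvex domains we also obtain continuity for poles along an arbitrary ideal.
These results contain a recent theorem of Dao, Nguyen and Tran and settle the first two of their open questions.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Throughout, $\Omega\Subset\C^n$ is a domain, $\delta$ is the distance to its complement, and $f\not\equiv0$ is holomorphic on a connected neighborhood of $\overline\Omega$. Put
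\[
 A:=(f)|_\Omega,\qquad K:=\{f=0\}\cap\partial\Omega.
\]
The divisor $A$ may be singular and nonreduced. L\'arusson and Sigurdsson \cite{LS99} associate with it the Green function
\[
 G_{A,\Omega}:=\sup\{g\in\PSH(\Omega):g\le0,\ \nu_g\ge\nu_A\},
\]
where $\nu_g$ is the Lelong number of $g$ and $\nu_A$ the multiplicity of $A$.

Whether $G_{A,\Omega}$ is continuous is a delicate question as soon as $K\ne\varnothing$. It was asserted in \cite[Theorem~3.9]{LS99} that on a B-regular domain the discontinuities form a pluripolar set, but the proof was withdrawn in \cite{LSerr}. Dieu \cite{Dieu05} obtained continuity in special geometries, notably for unions of hyperplanes under a radial condition.

The question belongs to the study of envelopes with unbounded data, developed in \cite{NW21,Nilsson22} through plurisuperharmonic majorants and in \cite{DN26} through deformations of the domain. Wikstr\"om \cite{Wik26} showed that on a B-regular domain the bounded minorants of a pluriharmonic function may fail to recover it along an analytic disc.

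The closest earlier result is \cite[Theorem~1.7]{DNT26}, due to Dao, Nguyen and Tran. They assume that the divisor is reduced and that $\Omega$ has a sectorial inward deformation (SID). This is a holomorphic family of global self-maps which pushes a neighborhood of $K$ inward and lets the singular points of the divisor on $\partial\Omega$ escape from it. They prove that the canonical bounded envelopes converge off $A$, and deduce continuity when $\Omega$ is also B-regular. They ask whether continuity holds on every B-regular domain, whether it holds at least on strongly pseudoconvex domains, and what happens in higher codimension.

We normalize $|f|\le1$ on $\overline\Omega$. Writing $P_\Omega\psi$ for the supremum of the plurisubharmonic minorants of $\psi$, we set
\[
 \phi:=-\log|f|,\quad \phi_j:=\min\{\phi,j\},\quad v_j:=P_\Omega\phi_j,\quad
 u:=\widetilde G_A:=G_{A,\Omega}-\log|f|.
\]
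By \cite[Proposition~3.2]{LS99}, $u$ extends plurisubharmonically across $A$. Each plurisubharmonic $g\le\phi$ gives a competitor $g+\log|f|$ for $G_{A,\Omega}$. Hence $u=P_\Omega\phi$ and $0\le v_j\le u\le\phi$. In particular, $u$ is locally bounded.

\begin{definition}
The domain $\Omega$ is \emph{B-regular} if each continuous function on $\partial\Omega$ is the restriction of a function in $\PSH(\Omega)\cap C(\overline\Omega)$.
\end{definition}

By Sibony \cite{Sibony87}, this is equivalent to the existence of a \emph{strong barrier} at each $q\in\partial\Omega$: a plurisubharmonic function which tends to $0$ at $q$ and has negative supremum outside every neighborhood of $q$. On such a domain $P_\Omega\psi$ is continuous whenever $\psi\in C(\overline\Omega)$, by Walsh's theorem \cite{Walsh68}.

As in \cite{DNT26}, $\Omega$ is called \emph{convexifiable} if it is the image of a bounded convex domain under a map which is biholomorphic between neighborhoods of the closures. Our main result is the following.

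\begin{theorem}\label{thm:main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\Omega$ is B-regular, and $\partial\Omega$ is Lipschitz near each point of $K$;
\item[(b)] $\Omega$ is pseudoconvex with $C^3$ boundary;
\item[(c)] $\Omega$ is convexifiable.
\end{enumerate}
Then $\widetilde G_A$ is continuous on $\Omega$, and $v_j\nearrow\widetilde G_A$ locally uniformly on $\Omega$. In particular, $G_{A,\Omega}\in C(\Omega,[-\infty,0])$.
\end{theorem}

\begin{remark}
Case (a) includes all strongly pseudoconvex domains with $C^2$ boundary, so it answers both parts of the second question in \cite{DNT26}. Cases (b) and (c) do not require B-regularity. In all three cases the conclusions hold on $A$ as well as off it.

The proof of (a) uses the Lipschitz hypothesis only through condition \eqref{eq:L} below, which every SID satisfies. This recovers the continuity part of \cite[Theorem~1.7]{DNT26}. Its approximation part is strengthened in Proposition~\ref{prop:SID}, where reducedness and the escape condition are dropped.
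\end{remark}

One would like to omit the boundary hypothesis from (a). This is impossible, even at a single point of $K$.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $f=z_2$. There is a B-regular subdomain $\Omega$ of the unit ball with the following properties.
\begin{enumerate}
\item[(i)] $\Omega$ coincides with the ball near every point of $K$ other than $(1,0,\dots,0)$.
\item[(ii)] $G_{A,\Omega}$ is discontinuous at every point of a subset of $\Omega\setminus A$ of positive Lebesgue measure.
\item[(iii)] $(\sup_jv_j)^*\ne\widetilde G_A$.
\end{enumerate}
\end{theorem}

Thus the first question of \cite{DNT26} has a negative answer, and the statement of \cite[Theorem~3.9]{LS99} is itself false.

For higher codimension we use the definition of Rashkovskii and Sigurdsson \cite{RS05}. Let $F=(f_1,\dots,f_m)\not\equiv0$ be holomorphic near $\overline\Omega$. Then $G_F$ is the supremum of all nonpositive $g\in\PSH(\Omega)$ such that $g\le\log|F|+O(1)$ locally in $\Omega$. For $m=1$ this is $G_{A,\Omega}$.

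\begin{theorem}\label{thm:ideal}
Suppose that there is $\rho\in C(\overline\Omega)$ such that $\rho-|z|^2\in\PSH(\Omega)$ and $-C\delta^\alpha\le\rho<0$ on $\Omega$, for some $C,\alpha>0$. Then $G_F\in C(\Omega,[-\infty,0])$. This applies to every strongly pseudoconvex domain with $C^2$ boundary.
\end{theorem}

The proof of Theorem~\ref{thm:main} works directly with $u$. A doubling estimate shows that moving a point nontangentially into $\Omega$ almost preserves the inequality $u\le\phi$, whatever the singularities of $A$. In general no such motion is globally holomorphic, so we maximize $u$ over a set of inward displacements which varies with the point. Put
\[
 M(y,r):=\max_{\overline B(y,r)}u,\qquad 0<r<\delta(y).
\]

\begin{definition}\label{def:reg}
Let $V\subset\C^n$ be open. Functions $U_t$ on $V\cap\Omega$, defined for small $t>0$, form an \emph{inward regularization over $V$} if there are $\kappa\ge1$ and positive numbers $\eta_t\to0$ such that:
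\begin{enumerate}
\item[(R1)] $U_t+\eta_t|z|^2$ is plurisubharmonic;
\item[(R2)] for each $z$ there is $y$ with $|y-z|\le\kappa t$, $\delta(y)>t/\kappa$ and $U_t(z)\ge M(y,t/\kappa)$;
\item[(R3)] for each $z$ there is $y$ with $|y-z|\le\min\{\kappa\delta(y),t^{1-\eta_t}\}$, $\delta(y)\ge t^3$ and $U_t(z)\le u(y)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that an inward regularization over $V$ exists. Assume either that $\partial\Omega\subset V$, or that $K\subset V$ and $\Omega$ is B-regular. Then $u$ is continuous and $v_j\to u$ locally uniformly on $\Omega$.
\end{theorem}

This criterion is proved in Section~\ref{sec:gluing}. Cases (a), (b) and (c) of Theorem~\ref{thm:main} follow from it by Propositions~\ref{prop:Lip}, \ref{prop:smooth} and~\ref{prop:convex}, respectively. Theorems~\ref{thm:counter} and~\ref{thm:ideal} are proved in Section~\ref{sec:examples}.

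Several of our tools are classical. Inward translations occur in \cite{Sibony87,FW89}, and Pli\'s \cite{Plis} regularizes plurisubharmonic functions locally near a Lipschitz boundary. Patching by maxima goes back to Richberg \cite{Richberg}, and convexity in the logarithm of the radius is used for gluing in \cite{BK07}.

\subsection{Suprema over balls and a doubling estimate}

\begin{lemma}\label{lem:balls}
\begin{enumerate}
\item[(i)] For each compact $E\subset\Omega$ there are $C,R>0$ such that
\[
 0\le M(y,r)-M(y,r')\le C\,\frac{\log(r/r')}{\log(R/r)},\qquad y\in E,\quad 0<r'\le r<R.
\]
\item[(ii)] On an open set, let $S$ be a holomorphic map into $\Omega$ and let $\lambda$ be continuous and plurisubharmonic, with $e^\lambda<\delta\circ S$. Then $M(S,e^\lambda)$ is plurisubharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $M(y,e^{\re\tau})=\max_{|b|\le1}u(y+e^\tau b)$ is plurisubharmonic in $(y,\tau)$. It is therefore convex in $\re\tau$, and it is increasing. Since $u$ is locally bounded, (i) follows.

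For (ii), take a small disc in a complex line, and let $H$ be a holomorphic function whose real part is the Poisson integral of $\lambda$ on this disc. Then $M(S,e^{\re H})$ is a subharmonic majorant of $M(S,e^\lambda)$, with equality on the boundary circle. This gives the submean inequality.
\end{proof}

\begin{lemma}\label{lem:doubling}
There are $N,C>0$ such that $u\le N\log^+(1/\delta)+C$ on $\Omega$. Moreover, let $\kappa\ge1$, let $0<\eps<1$, and let $V$ be a neighborhood of $K$. There is $r_0>0$ such that, for $y,z\in\Omega$ with $|y-z|\le r_0$,
\begin{align}
 (1-\eps)u(y)&\le\phi(z)+\eps &&\text{if }|y-z|\le\kappa\delta(y),\label{eq:nontang}\\
 u(y)&\le\phi(z)+\eps &&\text{if }z\notin V.\label{eq:away}
\end{align}
\end{lemma}

\begin{proof}
Put $m(y,r):=\max_{\overline B(y,r)}\log|f|$. For a small fixed $R$, both $m(y,R)$ and $m(y,2R)$ are bounded for $y\in\overline\Omega$. Convexity in $\log r$ then gives $N$ such that
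\begin{equation}\label{eq:doubling}
 m(y,r)-m(y,r')\le N\log(r/r'),\qquad y\in\overline\Omega,\quad 0<r'\le r\le R.
\end{equation}
Let $r\le R/3$, and choose $y'\in\overline B(y,r)$ at which $m(y,r)$ is attained. The function $m(y,3r)+\phi$ is nonnegative and superharmonic on $B(y',2r)\supset B(y,r)$. Its mean over $B(y,r)$ is thus at most $4^n(m(y,3r)-m(y,r))$. By \eqref{eq:doubling},
\begin{equation}\label{eq:mean}
 \frac1{|B(y,r)|}\int_{B(y,r)}\phi\le-m(y,r)+C\le N\log(1/r)+C'.
\end{equation}
Take $r=\delta(y)/2$. The left side is at least $u(y)$, which proves the growth bound near $\partial\Omega$.

If $|y-z|\le\kappa\delta(y)$ and $\kappa\delta(y)\le R/3$, then
\[
 -m(y,r)\le-m(y,2\kappa r)+N\log(2\kappa)\le\phi(z)+N\log(2\kappa).
\]
Since $u$ is bounded on compact sets and $\phi\ge0$, we conclude that
\[
 u(y)\le\phi(z)+C_\kappa\qquad\text{whenever }|y-z|\le\kappa\delta(y).
\]
This gives \eqref{eq:nontang} when $\phi(z)\ge C_\kappa/\eps$. Otherwise \eqref{eq:nontang} follows from $u\le\phi$ and the uniform continuity of the functions $\phi_j$ on $\overline\Omega$.

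Finally, $u$ is bounded outside any neighborhood of $K$, so $u\le\phi_j$ there for some $j$. Uniform continuity of $\phi_j$ gives \eqref{eq:away}.
\end{proof}

\section{Inward translations and the Lipschitz model}\label{sec:Lip}

When global inward maps are available, a single ball at each point suffices.

\begin{proposition}\label{prop:convex}
A convexifiable domain has an inward regularization over $\C^n$.
\end{proposition}

\begin{proof}
Transport to $\Omega$ the contractions $z\mapsto(1-t)z+tz_*$ of the convex model, where $z_*$ is an interior point. This gives holomorphic maps $S_t:\Omega\to\Omega$ with $|S_t(z)-z|\le Ct$ and $\delta(S_t(z))\ge ct$. Take $U_t:=M(S_t,ct/2)$.
\end{proof}

In general we use the following condition: there are a bounded continuous vector field $X$ on a neighborhood $V_0$ of $K$ and constants $c,t_0>0$ such that
\begin{equation}\label{eq:L}
 B(z+tX(z),ct)\subset\Omega,\qquad z\in V_0\cap\Omega,\quad 0<t<t_0.
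\end{equation}

If $\partial\Omega$ is Lipschitz near $K$, then \eqref{eq:L} holds locally with constant vectors $e_i$, and we take $X=\sum\theta_ie_i$ for a partition of unity $(\theta_i)$. Indeed, for $|b|<ct$ the point $z+tX(z)+b$ is reached from $z$ by the successive steps $\theta_i(z)(te_i+b)$, none of which leaves $\Omega$. For an SID $(S_\tau)$, condition \eqref{eq:L} holds with $X=\partial_\tau S_\tau|_{\tau=0}$, because $S_t(z)=z+tX(z)+O(t^2)$.

\begin{proposition}\label{prop:Lip}
If $\Omega$ is B-regular and satisfies \eqref{eq:L}, then it has an inward regularization over a neighborhood of $K$.
\end{proposition}

\begin{proof}
Cover $K$ by finitely many balls $B(z_i,d)$ such that $B(z_i,2d)\Subset V_0$ and $|X-X_i|<c/100$ on $B(z_i,2d)$, where $X_i:=X(z_i)$. Choose smooth functions $\chi_i\le0$ which equal $0$ on $B(z_i,d)$ and $-3$ outside $B(z_i,3d/2)$. Fix $p$ so large that every $\chi_i+p|z|^2$ is plurisubharmonic.

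By B-regularity there is $\lambda\in C(\overline\Omega)$ with $\lambda=0$ on $\partial\Omega$ and $\lambda-p|z|^2\in\PSH(\Omega)$. Then $\lambda\le0$, and every $\lambda+\chi_i$ is plurisubharmonic. Let $V$ be $\bigcup_iB(z_i,d)$ with the compact set $\{\lambda\le-\log2\}\subset\Omega$ removed. For $z\in V\cap\Omega$ define
\[
 r_i(z):=\frac c2\,e^{\lambda(z)+\chi_i(z)},\qquad
 U_t(z):=\max_{i:\ z\in B(z_i,2d)}M\bigl(z+tX_i,\,tr_i(z)\bigr).
\]
Every ball used here lies in $B(z+tX(z),3ct/4)$, so its points have depth at least $ct/4$. This gives (R3). If $z\in B(z_k,d)$, then $r_k(z)>c/4$, which gives (R2).

Each term of the maximum is plurisubharmonic by Lemma~\ref{lem:balls}(ii). Suppose that $z\in B(z_k,d)$ and $3d/2<|z-z_i|<2d$. Then $r_i(z)<c/40$ and $|X_i-X_k|<c/50$, so
\[
 \overline B(X_i,r_i(z))\subset\overline B(X_k,r_k(z)).
\]
Thus the $i$th term is dominated by another term near $\partial B(z_i,2d)$. Consequently $U_t$ is locally the maximum of a fixed finite family of plurisubharmonic functions, and (R1) holds.
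\end{proof}

The doubling estimate also gives a short proof of the approximation theorem of \cite{DNT26}, under weaker hypotheses.

\begin{proposition}\label{prop:SID}
Let $(z,\tau)\mapsto S_\tau(z)$ be holomorphic on $\Omega\times\{|\tau|<t_0\}$, with $S_0=\mathrm{id}$, and let $V$ be a neighborhood of $K$. Suppose that, for real $0<t<t_0$,
\[
 S_t(\Omega)\subset\Omega,\qquad |S_t(z)-z|\le Ct\ \text{ on }\Omega,\qquad
 \delta(S_t(z))\ge ct\ \text{ on }V\cap\Omega.
\]
Then $v_j\nearrow\widetilde G_A$ at every point of $\Omega$.
\end{proposition}

\begin{proof}
Let $0<\eps<1$ and let $t$ be small. The set $S_t(\Omega)$ stays away from $K$, so $u\circ S_t$ is bounded. By \eqref{eq:nontang} on $V$ and \eqref{eq:away} off $V$, we have $(1-\eps)\,u\circ S_t-\eps\le\phi$. Hence this function is at most $\sup_jv_j$.

For fixed $z$, the function $\tau\mapsto u(S_\tau(z))$ is subharmonic near $0$. A segment is not thin at its endpoint, so $\limsup_{t\downarrow0}u(S_t(z))=u(z)$. Now let $\eps\to0$.
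\end{proof}

\section{Cone fields along a pseudoconvex boundary}\label{sec:cones}

In this section $\Omega$ is pseudoconvex with $C^3$ boundary, and we assume that $\overline\Omega$ lies in the open unit ball. The function $\lambda$ of Proposition~\ref{prop:Lip} need not exist. We therefore replace the balls by cones, and control the length of the displacement by a small penalty.

Let $\rho$ be twice the signed distance to $\partial\Omega$, negative inside. Near $\partial\Omega$ it is of class $C^3$ \cite[Lemma~14.16]{GT} and satisfies $\sum|\rho_j|^2=1$, where subscripts denote complex derivatives. Write $\Lev$ for the Levi form, and put
\[
 \nn(z):=-(\overline{\rho_1},\dots,\overline{\rho_n}),\qquad
 w(z,a):=\langle a,\nn(z)\rangle=-\sum_j\rho_j(z)a_j.
\]
The first lemma is a version of the fact, due to Boas and Straube \cite{BS93}, that D'Angelo's form is closed on the null space of the Levi form.

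\begin{lemma}\label{lem:null}
Let $z\in\partial\Omega$ and $|\xi|=1$, with $\partial\rho(\xi)=0$ and $\Lev\rho(\xi)=0$. There is a real number $\ell$, bounded by a constant $C_0$ depending only on $\Omega$, such that
\[
 \partial_\zeta\partial_{\bar\zeta}\log w(z+\zeta\xi,a+\zeta b)\big|_{\zeta=0}=\ell
\]
for all $a,b\in\C^n$ with $w(z,a)\ne0$.
\end{lemma}

\begin{proof}
By pseudoconvexity, $(z,\xi)$ minimizes $\sum\rho_{l\bar k}\xi_l\bar\xi_k$ subject to $\rho=0$ and $\sum\rho_l\xi_l=0$. These constraints have independent differentials. Let $\lambda\in\mathbb R$ and $\alpha\in\C$ be the Lagrange multipliers. Differentiation in $\xi_j$ and in $z_j$ gives
\[
 \sum_k\rho_{j\bar k}\bar\xi_k=\alpha\rho_j,\qquad
 \sum_{k,l}\rho_{jl\bar k}\xi_l\bar\xi_k
 =\lambda\rho_j+\alpha\sum_l\rho_{jl}\xi_l+\bar\alpha\sum_k\rho_{j\bar k}\bar\xi_k.
\]
The last right side equals $\ell\rho_j+\alpha\sum_l\rho_{jl}\xi_l$, with $\ell:=\lambda+|\alpha|^2\in\mathbb R$. Since $\sum|\rho_j|^2=1$, these identities bound $\alpha$ and $\ell$ in terms of the $C^3$ norm of $\rho$.

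At $\zeta=0$ they yield $w_{\bar\zeta}=\alpha w$ and $w_{\zeta\bar\zeta}=\ell w+\alpha w_\zeta$. Hence $(\log w)_{\zeta\bar\zeta}=\ell$.
\end{proof}

For constants $p_0,p_1,p_2\ge1$ put
\[
 \psi:=p_1\rho+p_2\rho^2,\qquad
 \beta:=\tfrac12(1+|z|^2)+\psi,\qquad
 \gamma:=p_0(1+|z|^2)+\psi.
\]
Where $\re w>0$, define the $C^2$ functions
\[
 F_\pm(z,a):=\pm\arg w-\beta,\qquad F_0(z,a):=\log\frac{|a|}{|w|}-\gamma.
\]
Let $\Gamma_z$ be the set of $a$ for which $\re w>0$ and $F_+,F_-,F_0\le0$. It is invariant under positive dilations.

We work in a neighborhood $V$ of $\partial\Omega$ so thin that $\frac14\le\beta\le\frac54$ and $\gamma\ge\frac12$. Then $\re w\ge\mathrm{const}\cdot|a|$ on $\Gamma_z$, and $\rho(z+a)=\rho(z)-2\re w+O(|a|^2)$. So there is $0<c<\frac12$ such that, for $z\in V\cap\Omega$,
\begin{equation}\label{eq:cone}
 \overline B(\nn(z),c)\subset\Gamma_z,\qquad
 \delta(z+a)\ge c|a|\quad\text{for }a\in\Gamma_z,\ |a|\le c.
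\end{equation}

\begin{lemma}\label{lem:sections}
One can choose $p_0,p_1,p_2$, $V$ and a constant $C_\Gamma$ with the following property. For $z\in V$, $a\in\Gamma_z$ and $|\xi|=1$, there is a holomorphic curve $a(\zeta)$ such that
\[
 a(0)=a,\qquad |a'(0)|\le C_\Gamma|a|,\qquad
 a(\zeta)\in\Gamma_{z+\zeta\xi}\quad\text{for small }\zeta.
\]
\end{lemma}

\begin{proof}
We may assume $|a|=1$, and we seek $a(\zeta)=a+\zeta b+\zeta^2b'$.

\smallskip
\noindent\emph{Step 1: Reduction to a Levi inequality.}
Along this curve,
\[
 F_i=F_i(z,a)+2\re\bigl[\zeta\,\partial F_i(\xi,b)+\zeta^2(\partial F_i(0,b')+q_i)\bigr]
 +|\zeta|^2\Lev F_i(\xi,b)+o(|\zeta|^2),
\]
where $q_i$ does not depend on $b'$. At most one of $F_\pm$ vanishes at $(z,a)$. So the vanishing constraints are indexed by a subset of one of the four sets
\[
 I=\{+\},\quad\{-\},\quad\{0,+\},\quad\{0,-\},
\]
where we take $0\in I$ only if $F_0(z,a)=0$. In that case $|w|=e^{-\gamma}<1$. Direct computation gives
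\begin{equation}\label{eq:triangular}
 \partial F_\pm(0,\mu a)=\pm\frac\mu{2i},\qquad
 \partial F_0(0,\mu a+\sigma\nn)=\sigma\,\frac{|w|^2-1}{2w}.
\end{equation}
Hence the equations $\partial F_i(\xi,b)=0$, $i\in I$, have a unique solution $b=\mu a+\sigma\nn$, where we require $\sigma=0$ if $0\notin I$. This solution is continuous in $(z,a,\xi)$. In the same way $b'$ can be chosen to cancel the $\zeta^2$ terms. It remains to arrange that
\begin{equation}\label{eq:Levi}
 \Lev F_i(\xi,b)<0,\qquad i\in I.
\end{equation}

Let $\Sigma_I$ be the compact set of triples $(z,a,\xi)$ with $z\in\partial\Omega$, $a\in\Gamma_z$ and $|a|=|\xi|=1$, subject also to $F_0(z,a)=0$ when $0\in I$. It is enough to prove \eqref{eq:Levi} on each $\Sigma_I$. Compactness then gives \eqref{eq:Levi} and a bound for $b$ throughout a sufficiently thin $V$.

On $\partial\Omega$ we have
\[
 \psi=0,\qquad \partial\psi=p_1\partial\rho,\qquad
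 \Lev\psi(\xi)=p_1\Lev\rho(\xi)+2p_2|\partial\rho(\xi)|^2.
\]
Thus $\Sigma_I$ does not depend on $p_1$ or $p_2$. On $\Sigma_I$, the vector $b$ does not depend on $p_2$, and where $\partial\rho(\xi)=0$ it does not depend on $p_1$ either.

\smallskip
\noindent\emph{Step 2: Null directions.}
Suppose that $\partial\rho(\xi)=0$ and $\Lev\rho(\xi)=0$. Since $\ell$ is real, Lemma~\ref{lem:null} gives $\Lev F_\pm(\xi,b)=-\frac12$.

If $0\in I$, then $|w|\le e^{-p_0}$ and $|\partial F_0(\xi,0)|\le C/|w|+p_0$, with $C$ depending only on $\Omega$. By \eqref{eq:triangular},
\[
 |\sigma|\le\frac{2(C+p_0e^{-p_0})}{1-e^{-2}}\le C_1,
\]
where $C_1$ is independent of $p_0$. Therefore
\[
 \Lev F_0(\xi,b)=\tfrac12\bigl(|b|^2-|\langle b,a\rangle|^2\bigr)-\ell-p_0
 \le\tfrac12C_1^2+C_0-p_0.
\]
Fix $p_0$ so that this is negative.

\smallskip
\noindent\emph{Step 3: The remaining directions.}
On $\Sigma_I\cap\{\partial\rho(\xi)=0\}$ we have $\Lev F_i(\xi,b)=E_i-p_1\Lev\rho(\xi)$, where $E_i$ is continuous and independent of $p_1,p_2$. Here $\Lev\rho(\xi)\ge0$, and $E_i<0$ where $\Lev\rho(\xi)=0$, by Step~2. By compactness, \eqref{eq:Levi} holds on this set for a large $p_1$, which we fix.

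On all of $\Sigma_I$ we now have $\Lev F_i(\xi,b)=E_i'-2p_2|\partial\rho(\xi)|^2$, where $E_i'$ is continuous, independent of $p_2$, and negative where $\partial\rho(\xi)=0$. A large $p_2$ gives \eqref{eq:Levi}.
\end{proof}

\begin{proposition}\label{prop:smooth}
A pseudoconvex domain with $C^3$ boundary has an inward regularization over a neighborhood of $\partial\Omega$.
\end{proposition}

\begin{proof}
Take $V$ and $C_\Gamma$ from Lemma~\ref{lem:sections}. Choose a smooth function $\theta$ on $\mathbb R$ with $0\le\theta''\le1$, $\theta=0$ on $(-\infty,1]$ and $\theta''=1$ on $[2,\infty)$. Put $L:=\log(1/t)$ and $s:=\log(|a|/t)$, and define
\begin{align*}
 \Pi_t(z,a)&:=L^{-1/2}\bigl[\theta(s-C_\Gamma^2|z|^2)+\theta(-s-C_\Gamma^2|z|^2)\bigr],\\
 U_t(z)&:=\max\bigl\{u(z+a)-\Pi_t(z,a):a\in\Gamma_z,\ t^2\le|a|\le t^{1/2}\bigr\}.
\end{align*}
For small $t$, \eqref{eq:cone} shows that $U_t$ is defined on $V\cap\Omega$. It is upper semicontinuous, because the constraints are closed. The penalty $\Pi_t$ vanishes on $\overline B(t\nn(z),ct)\subset\Gamma_z$. This gives (R2), and in particular $U_t\ge0$.

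At a maximizing $a$, Lemma~\ref{lem:doubling} gives $\Pi_t(z,a)\le u(z+a)\le2NL+C$. Since $\theta$ grows quadratically, $|s|\le CL^{3/4}$. Thus (R3) holds with $y=z+a$ and $\eta_t$ a multiple of $L^{-1/4}$. Moreover, $t^2<|a|<t^{1/2}$ for small $t$.

Fix a unit vector $\xi$, and let $a(\zeta)$ be the curve of Lemma~\ref{lem:sections} through this maximizer. Along it, $|s_\zeta|\le C_\Gamma$ and $|s_{\zeta\bar\zeta}|\le C_\Gamma^2$ at $\zeta=0$. Hence both arguments of $\theta$ have nonpositive Laplacian at $0$. Since $\theta'\ge0$ and $\theta''\le1$, we get
\[
 (\Pi_t)_{\zeta\bar\zeta}<C_2L^{-1/2}\ \text{ at }\zeta=0,\qquad C_2:=2(C_\Gamma+C_\Gamma^2)^2+1.
\]
The function
\[
 u(z+\zeta\xi+a(\zeta))-\Pi_t(z+\zeta\xi,a(\zeta))+C_2L^{-1/2}|z+\zeta\xi|^2
\]
is therefore subharmonic near $0$. It is a minorant of $U_t+C_2L^{-1/2}|\cdot|^2$ on the line $z+\zeta\xi$, with equality at $\zeta=0$. So the latter function satisfies the submean inequality on small circles about $z$, and (R1) follows.
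\end{proof}

\section{A counterexample and poles of higher codimension}\label{sec:examples}

\subsection{A discontinuous Green function}

The construction rests on the classical observation of Frostman that a singular inner function, which has no zeros, is a limit of Blaschke products. The Poisson kernel at the singular point also drives the example in \cite{Wik26}, although there the regularized envelope is continuous.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
On the unit ball $\B$ write $z=(z_1,z_2,z'')$, and use the coordinates
\[
 \xi=\frac{1+z_1}{1-z_1},\qquad w=\frac{z_2}{1-z_1},\qquad w''=\frac{z''}{1-z_1}.
\]
Then $\B=\{|w|^2+|w''|^2<\re\xi\}$ and $\{z_2=0\}=\{w=0\}$.

\smallskip
\noindent\emph{Step 1: The domain.}
Let $(c_k)_{k\ge3}$ be dense in the unit disc, and put
\[
 g_k:=w-c_k(e^{-\xi}-e^{-k}).
\]
Choose a point $z^*$ with $\xi=10$, $w''=0$ and $e^{-1}<|we^\xi|<1$, at which no $g_k$ vanishes. Choose $\eps_k>0$ with $\sum\eps_k\le1$ and $\sum\eps_k\bigl|\log|g_k(z^*)|\bigr|<1$. Since $|g_k|\le|w|+2$ on $\B$, the sum $\mu:=\sum\eps_k\log|g_k|$ is plurisubharmonic there. Set
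\[
 \Psi:=\log|we^\xi|+\mu+|z|^2-3,\qquad T:=\{z\in\B:|we^\xi|\le1\}.
\]
Then $\Psi(z^*)>-5$. On $T$ we have $\Psi\le\log3-2<0$. The set $T$ is connected, since scaling $w$ joins each of its points to $\B\cap\{w=0\}$. Let $\Omega$ be the component of the open set $\{z\in\B:\Psi<0\}$ which contains $T$.

A point of $K$ other than $(1,0,\dots,0)$ lies on $\partial\B$ and has $z_1\ne1$. All nearby points of $\B$ therefore belong to $T$. This proves (i).

\smallskip
\noindent\emph{Step 2: B-regularity.}
At $q\in\partial\Omega\cap\partial\B$, the function $\re\langle z,q\rangle-1$ is a strong barrier.

Let $q\in\partial\Omega\cap\B$. Then $\Psi(q)\ge0$, so $q\notin T$ and no $g_k$ vanishes at $q$. Since $|g_k|\ge|w|-|e^{-\xi}|-e^{-k}$, the functions $|g_k|$ have a common positive lower bound near $q$. Hence $\Psi$ is continuous near $q$, and $\Psi(q)=0$. The function $\Psi-|z-q|^2$ is plurisubharmonic and is a strong barrier at $q$. Thus $\Omega$ is B-regular.

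\smallskip
\noindent\emph{Step 3: The jump.}
Write $G=G_{A,\Omega}$. The function $\Psi$ is a competitor for $G$, so $G\ge\Psi$. Let
\[
 O:=\{\re\xi>9,\ 0<|we^\xi|<1,\ |w''|<1\}\subset T.
\]
This is a neighborhood of $z^*$. By the submean inequality at $z^*$, the set $Z:=\{z\in O:\Psi(z)>-6\}$ has positive measure.

Fix $z=(\xi,w,w'')\in Z$, and consider
\[
 h_k(\zeta):=\bigl(\zeta,\ c_k(e^{-\zeta}-e^{-k}),\ w''\bigr),\qquad \re\zeta>2.
\]
The image of $h_k$ is connected, lies in $\B\cap\{g_k=0\}$, and meets $\{w=0\}$. It is therefore contained in $\Omega$.

The nonpositive subharmonic function $G\circ h_k$ has logarithmic poles at the points $k+2\pi il$, $l\in\mathbb Z$. So it is at most the sum of the corresponding Green functions of the half-plane $\re\zeta>2$. With $\xi-2=x+iy$ and $L=k-2$, this gives
\begin{align*}
 G(h_k(\xi))&\le\frac12\sum_{l\in\mathbb Z}\log\Bigl(1-\frac{4xL}{(x+L)^2+(y-2\pi l)^2}\Bigr)\\
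 &\le-\sum_{l\in\mathbb Z}\frac{2xL}{(x+L)^2+(y-2\pi l)^2}.
\end{align*}
The last expression is a Riemann sum, and it tends to $-x<-7$ as $k\to\infty$. Along a subsequence with $c_k\to we^\xi$, we have $h_k(\xi)\to z$. Hence
\[
 \liminf_{z'\to z}G(z')<-7,\qquad G(z)>-6,
\]
which proves (ii).

Finally, the functions $v_j$ are continuous, so $v:=\sup_jv_j$ is a lower semicontinuous minorant of $\widetilde G_A$. Therefore $v\le\widetilde G_A-1$ on $Z$. Since $v^*=v$ almost everywhere, (iii) follows.
\end{proof}

\subsection{Poles along an ideal}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The functions $\rho-|z-q|^2$ are strong barriers, so $\Omega$ is B-regular. Multiplying first $\rho$ and then $F$ by small positive constants, we may assume that
\[
 h:=\rho-|F|^2\in\PSH(\Omega),\qquad -e^{-2}<h<0.
\]
This does not change $G:=G_F$. Put $x:=\log|F|$ and $s:=-\log(-h)$, so that $2<s\le2|x|$.

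\smallskip
\noindent\emph{Step 1: A global bound.}
By Hironaka's theorem \cite{Hironaka}, there is a proper modification $\pi$ of a neighborhood of $\overline\Omega$, with smooth source, such that locally $|F\circ\pi|\asymp|\sigma|$ for a single holomorphic function $\sigma$. Cover $\pi^{-1}(\overline\Omega)$ by finitely many relatively compact pieces of such charts.

For a competitor $g$, the function $g\circ\pi-\log|\sigma|$ extends plurisubharmonically across $\{\sigma=0\}$ over $\Omega$, and it is at most $-\log|\sigma|$. Since $\pi$ is locally Lipschitz, a coordinate ball of radius $c\delta(z)$ about a preimage of $z$ lies in $\pi^{-1}(\Omega)$, for a fixed small $c$. The submean inequality and \eqref{eq:mean}, applied to $\sigma$, give
\[
 g\le x+N\log^+(1/\delta)+C,
\]
with constants independent of $g$. Thus $G^*$ is a competitor, so $G$ is plurisubharmonic and satisfies the same bound.

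Where $|F|^2\ge-\rho$, we have $2|x|\le s+\log2$, and so $G\le0\le x+s$. Elsewhere $-h\le-2\rho\le C\delta^\alpha$, and so $\log(1/\delta)\le C's$. Consequently, for some $N_1\ge1$,
\begin{equation}\label{eq:ideal-bound}
 G\le x+N_1s\qquad\text{on }\Omega.
\end{equation}

\smallskip
\noindent\emph{Step 2: An auxiliary function.}
Fix $p\in\Omega$ with $F(p)\ne0$, and fix $0<\eps<1$. Choose $\Lambda\ge4N_1/\eps$ so large that $p$ lies in $R:=\{|x|<\Lambda s\}$. On $R$ put
\[
 y:=|x|-\frac s4\ge\frac{|x|}2,\qquad b:=\frac1{16\Lambda},\qquad a:=1-\frac b2,\qquad
 \Phi:=a\log y+b\log s.
\]
We claim that $\Theta:=-e^\Phi$ is plurisubharmonic on $R$. By local convolution we may assume that $h$ is smooth. Then $\Lev s\ge|\partial s|^2$ and $-\Lev y\ge\frac14\Lev s$. Also $a/(4y)\ge2b/s$ on $R$. Hence
\[
 -\Lev\Phi\ge\Bigl(\frac a{4y}-\frac bs\Bigr)\Lev s+a\frac{|\partial y|^2}{y^2}
 \ge b\frac{|\partial s|^2}{s}+a\frac{|\partial y|^2}{y^2}.
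\]
By the Cauchy--Schwarz inequality,
\[
 |\partial\Phi|^2\le a\frac{|\partial y|^2}{y^2}+\frac{b^2}{1-a}\frac{|\partial s|^2}{s^2}
 =a\frac{|\partial y|^2}{y^2}+2b\frac{|\partial s|^2}{s^2}.
\]
Since $s>2$, we obtain $\Lev\Theta=e^\Phi(-\Lev\Phi-|\partial\Phi|^2)\ge0$, as claimed. Note also that $\Theta\le-c|x|^{1+b/2}$ on $R$, for some $c>0$.

\smallskip
\noindent\emph{Step 3: Continuous competitors.}
Choose $\eps'>0$ with $\eps'\Theta(p)>-\eps$. Define
\[
 g:=\max\{x,(1+\eps)G+\eps'\Theta\}\ \text{ on }R,\qquad g:=x\ \text{ on }\Omega\setminus R.
\]
By \eqref{eq:ideal-bound}, $(1+\eps)G\le x$ wherever $|x|>\Lambda s/2$. Thus $g$ is plurisubharmonic. Since $\Theta$ decreases superlinearly in $|x|$, there is $j>0$ with $g\le\min\{0,x+j\}$ on $\Omega$.

Take $L>j/\eps$ with $x(p)>-L-j$. The envelope
\[
 P:=P_\Omega\max\bigl\{\min\{0,x+j\},-L\bigr\}
\]
is continuous by B-regularity, and $P\ge g$. Near $\{x=-L-j\}$ we have $(1+\eps)P<x$. So the function equal to $\max\{x,(1+\eps)P\}$ on $\{x>-L-j\}$, and to $x$ elsewhere, is a competitor for $G$. It is continuous near $p$, and its value at $p$ is at least $(1+\eps)^2G(p)-2\eps$.

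Letting $\eps\to0$ shows that $G$ is lower semicontinuous at $p$. Since $G$ is upper semicontinuous and equals $-\infty$ on $\{F=0\}$, the proof is complete.
\end{proof}

\section{Gluing inward regularizations}\label{sec:gluing}

It remains to join a regularization given near the boundary to the interior regularization $M(\cdot,t)$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Z=\partial\Omega$ in the first case and $Z=K$ in the second. Choose an open set $V'\supset Z$ and a function $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $\overline{V'}$.

There is $b\in\PSH(\Omega)\cap C(\overline\Omega)$ such that
\[
 b\le u\le\phi\ \text{ on }\Omega,\qquad b=\phi\ \text{ on }\partial\Omega\setminus V'.
\]
In the first case take $b=0$. In the second, choose $j$ larger than $\phi$ on $\partial\Omega\setminus V'$, and let $b$ be a continuous plurisubharmonic extension of $\phi_j|_{\partial\Omega}$. Then $b\le\phi_j$ by the maximum principle, because $-\phi_j$ is plurisubharmonic.

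Fix a compact set $E_0\subset\Omega$ and $0<\eps<1$. Below, $t$ is sufficiently small in terms of $E_0$ and $\eps$.

\smallskip
\noindent\emph{Step 1: Estimates for $U_t$.}
By (R2) and (R3), $U_t$ is nonnegative and bounded. By (R3) and \eqref{eq:nontang},
\begin{equation}\label{eq:Ut-upper}
 (1-\eps)U_t\le\phi+\eps\qquad\text{on }V\cap\Omega.
\end{equation}
Moreover,
\begin{equation}\label{eq:Ut-M}
 U_t-M(\cdot,t)\longrightarrow0\qquad\text{locally uniformly on }V\cap\Omega.
\end{equation}
Indeed, (R3) and Lemma~\ref{lem:balls}(i) give $U_t(z)\le M(z,t^{1-\eta_t})\le M(z,t)+o(1)$. With $y$ as in (R2), the same lemma gives
\[
 M(z,t)\le M(y,(\kappa+1)t)\le M(y,t/\kappa)+o(1)\le U_t(z)+o(1).
\]

\smallskip
\noindent\emph{Step 2: An approximant outside $V'$.}
The set $\{z\in\overline\Omega\setminus V':\phi\ge b+\eps/2\}$ is compact and misses $\partial\Omega$. Choose a compact $E\subset\Omega$ whose interior contains this set and $E_0$. On the compact set $Y:=\overline\Omega\setminus(V'\cup\operatorname{int}E)$ we have $\phi<b+\eps/2$. Since $b\le u\le\phi$, it follows that
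\begin{equation}\label{eq:squeeze}
 |u(y)-b(z)|<\eps\qquad\text{for }z\in Y,\ y\in\Omega,\ |y-z|\le t^{1/2}.
\end{equation}
Define
\[
 W_t:=\max\{M(\cdot,t)-\eps,\,b\}\ \text{ on }E,\qquad W_t:=b\ \text{ on }\Omega\setminus E.
\]
By \eqref{eq:squeeze}, $W_t=b$ near $\partial E\setminus V'$. So $W_t$ is bounded and plurisubharmonic on $\Omega\setminus\overline{V'}$.

On $E$ we have $M(\cdot,t)-\eps\le W_t\le M(\cdot,t)$. Applying \eqref{eq:away} with a neighborhood of $K$ which misses $E$, we get $W_t\le\phi+\eps$ on $\Omega$. Finally,
\begin{equation}\label{eq:close}
 |U_t-W_t|\le2\eps\qquad\text{on }(\Omega\cap\operatorname{supp}\chi)\setminus V'.
\end{equation}
On $E$ this follows from \eqref{eq:Ut-M}. Off $E$ it follows from (R2), (R3) and \eqref{eq:squeeze}.

\smallskip
\noindent\emph{Step 3: Patching.}
Define $g$ on $\Omega$ by
\[
 g:=\begin{cases}
 U_t+3\eps(2\chi-1)&\text{where }\chi>5/6,\\
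 \max\{U_t+3\eps(2\chi-1),\,W_t\}&\text{where }0<\chi<1,\\
 W_t&\text{where }\chi<1/6.
 \end{cases}
\]
By \eqref{eq:close} these definitions agree on the overlaps. By (R1), $g+C\eps|z|^2$ is plurisubharmonic, with $C$ depending only on $\chi$. The function $g$ is bounded, and $g\ge M(\cdot,t)-\eps$ on $E$. From \eqref{eq:Ut-upper} and the bound on $W_t$ we have $(1-\eps)g\le\phi+4\eps$.

Hence, for a constant $C'$ independent of $\eps$,
\[
 (1-\eps)\bigl(g+C\eps|z|^2\bigr)-C'\eps
\]
is a bounded plurisubharmonic minorant of $\phi$. It is therefore at most $v_j$ for all large $j$. Since $u$ is bounded near $E_0$, we obtain
\[
 u\ge v_j\ge M(\cdot,t)-C''\eps\ge u-C''\eps\qquad\text{on }E_0,
\]
with $C''$ independent of $\eps$. This proves uniform convergence on $E_0$. It also shows that $|u(z)-u(z')|\le C''\eps$ whenever $z,z'\in E_0$ and $|z-z'|\le t$. So $u$ is continuous.
\end{proof}

\section*{Open questions}

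The following cases are not decided by the results above.

\begin{enumerate}
\item Does Theorem~\ref{thm:main}(a) hold when the boundary is only locally the graph of a H\"older, or of a continuous, function? The patching in Proposition~\ref{prop:Lip} needs an open cone of inward directions.

\item Is $G_{A,\Omega}$ continuous on every bounded pseudoconvex domain with Lipschitz boundary? Lemma~\ref{lem:null} uses three derivatives of the boundary.

\item Is $G_F$ continuous for every ideal under the hypotheses of Theorem~\ref{thm:main}? The proof of that theorem removes the poles by subtracting $\log|f|$, and this does not preserve plurisubharmonicity when there are several generators.
\end{enumerate}

\end{document}
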